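\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\providecommand{\abs}[1]{\left\vert#1\right\vert}
\providecommand{\norm}[1]{\left\Vert#1\right\Vert}
\providecommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\diverge}{div}
\def\p{\partial}
\def\ls{\lesssim}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\B{\mathcal{B}}
\def\N{\mathcal{N}}
\def\I{\mathcal{I}}
\def\Q{\mathcal{Q}}
\def\Oc{\mathcal{O}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}

\title[Topological nonequilibrium in stratified MHD]{Topological nonequilibrium of line-tied magnetic fields in viscous non-resistive stratified MHD in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
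We study the relaxation of a line-tied magnetic field in an incompressible, viscous and non-resistive fluid under gravity. We prove that there are smooth fields, running from one wall to the other without null points, from which no regular magnetohydrostatic equilibrium, stable or unstable, can be reached. For two fluids in a slab, a regular equilibrium must place each curve along which the field grazes the interface in a horizontal plane. If two such curves are linked, which is an open condition on the data, then there is no regular equilibrium and every solution loses regularity in finite or infinite time, however strong the field is. For a smoothly stratified Boussinesq fluid we construct data, arbitrarily close in $C^\infty$ to the uniform state at the critical field strength, which admit no Lipschitz equilibrium and relax to a tangential discontinuity. These results establish Parker's topological nonequilibrium for stratified fluids, with no symmetry or smallness imposed on the equilibria.
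\end{abstract}

\maketitle

\section{Introduction}

\subsection{Eulerian formulation}
Let $\Omega=\T^2\times(-m,\ell)$ be a horizontally periodic slab with arbitrary periods. A compact smooth surface $\Sigma\subset\Omega$ without boundary divides it into open sets $\Omega_\pm$, which need not be connected. Initially $\Omega_\pm$ are filled by two perfectly conducting incompressible fluids with constant densities $\rho_+>\rho_->0$ and viscosities $\mu_\pm>0$. The velocity $u$, the magnetic field $B$ and the total pressure $P$ satisfy
\begin{equation}\label{mhd}
\begin{cases}
\p_t(\rho u)+\diverge(\rho u\otimes u-\mu\mathbb{D}u-B\otimes B)+\nabla P=-g\rho e_3&\text{in }\Omega\\
\p_tB+u\cdot\nabla B=B\cdot\nabla u,\quad \diverge u=\diverge B=0&\text{in }\Omega\\
(\p_t+u\cdot\nabla)\rho=(\p_t+u\cdot\nabla)\mu=0&\text{in }\Omega\\
u=0&\text{on }\p\Omega .
\end{cases}
\end{equation}
Here $g>0$ and $\mathbb{D}u=\nabla u+\nabla u^T$. The first equation is understood in distributions, so it contains the balance of stresses on the interface, with no surface tension. We write $\rho_0$ for the initial density and assume throughout that
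\begin{equation}\label{B0}
B_0\in C^\infty(\bar\Omega),\quad \diverge B_0=0,\quad B_0\cdot e_3>0\text{ in }\bar\Omega .
\end{equation}
Thus every field line joins the two walls, to which it is tied, and the footpoint map is a smooth diffeomorphism.

\subsection{Lagrangian formulation}
A \emph{configuration} is a volume-preserving bi-Lipschitz homeomorphism $\eta$ of $\bar\Omega$ which is the identity on $\p\Omega$. It determines a density and a divergence-free field by
\begin{equation}\label{frozen}
\rho\circ\eta=\rho_0,\qquad B\circ\eta=\B:=B_0\cdot\nabla\eta .
\end{equation}
By a \emph{global solution} of \eqref{mhd} we mean a divergence-free velocity
\begin{equation}\label{class}
u\in L^\infty(\R^+;L^2)\cap L^2_{loc}([0,\infty);H^1_0)\cap L^1_{loc}([0,\infty);W^{1,\infty})
\end{equation}
with the following properties. Let $\eta(t)$ be its flow, with $\eta(0)=Id$, let $\rho,B$ be given by \eqref{frozen}, and let $\mu$ be transported like $\rho$. Then the first equation of \eqref{mhd} holds, and
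\begin{equation}\label{energy}
E(t)+\int_0^t\!\int_\Omega\frac\mu2\abs{\mathbb{D}u}^2\le E(0),\qquad E:=\int_\Omega\Big(\frac12\rho\abs{u}^2+\frac12\abs{B}^2+g\rho y_3\Big)dy .
\end{equation}
Global classical solutions of the two-phase problem have these properties. By \eqref{energy} and Korn's inequality,
\begin{equation}\label{diss}
\sup_{t\ge0}\norm{B(t)}_{L^2}^2+\int_0^\infty\norm{u}_{H^1}^2dt<\infty .
\end{equation}

\subsection{Steady states and conserved quantities}
In view of \eqref{diss} the fluid comes to rest, and one expects it to approach a steady state. We call a configuration an \emph{accessible equilibrium} if, for some distribution $P$,
\begin{equation}\label{mhs}
\diverge(B\otimes B)=\nabla P+g\rho e_3\quad\text{in }\Omega .
\end{equation}

The identities \eqref{frozen} preserve the order of contact between the field lines and the interface. Let $F$ be a defining function of $\Sigma$. A point of $\Sigma$ is a \emph{fold point} if at this point
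\begin{equation}\label{fold}
B_0\cdot\nabla F=0,\qquad (B_0\cdot\nabla)^2F\ne0 .
\end{equation}
There the differentials of $F$ and $B_0\cdot\nabla F$ are independent, so the fold points form a smooth curve in $\Sigma$. We call its components \emph{contours}. For a uniform field they make up the outline of $\Sigma$ seen along the field. Generic drops and overhangs have contours.

We say that the data $(\Sigma,B_0)$ are \emph{linked} if there are two closed contours, contained in a ball in $\Omega$, with nonzero linking number. By the implicit function theorem this property persists under perturbations of $\Sigma$ in $C^2$ and of $B_0$ in $C^1$.

\subsection{Previous works on magnetic inhibition and relaxation}
Wang \cite{W} considered \eqref{mhd} in the horizontally infinite slab, near a flat interface with the heavy fluid on top and a uniform field $\bar B$. He proved that small perturbations decay in high Sobolev norms if $\abs{\bar B_3}>\mathcal{M}_c:=(g(\rho_+-\rho_-)/(\ell^{-1}+m^{-1}))^{1/2}$, and that the state is nonlinearly unstable if $\abs{\bar B_3}<\mathcal{M}_c$. Jiang and Jiang \cite{JJ} discuss the analogous thresholds for smooth densities, including a horizontal field tied to the walls of a vertically periodic layer. In these works the limit state is known in advance. They leave open whether a line-tied field that is strong enough to hold the fluid always settles into a regular equilibrium.

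For a homogeneous fluid this is the Parker problem. Parker \cite{P1,P2} argued that a line-tied field generally has no smooth equilibrium with the same topology, so that relaxation produces current sheets although there are no null points or separatrices. The claim is the basis of his theory of coronal heating and has been disputed since van Ballegooijen \cite{vB}; see \cite{PH,Low23} for surveys and \cite{M} for magnetic relaxation in general. The main mathematical difficulty is that one has to exclude \emph{all} regular equilibria. Perturbative arguments such as \cite{Low10} do not exclude equilibria of large amplitude, and the argument of Ng and Bhattacharjee \cite{NB} depends on a uniqueness property in reduced MHD. Aly \cite{A} proved uniqueness for force-free fields with the topology of the uniform field in a star-shaped cylinder.

Rigorous nonexistence theorems are known for fields confined to a closed manifold or a toroidal domain, due to Cieliebak and Volkov \cite{CV} and Enciso and Peralta-Salas \cite{EP}. They rely on the recurrence of field lines, as does Newcomb's solvability condition \cite{N}, and there is no recurrence under \eqref{B0}. In the physics literature, current sheets have been attributed to field lines that graze a rigid boundary \cite{LW}, to the coupling of gravity and heat transport in prominences \cite{LBCL}, and to the eruption of flux tubes near marginal stability \cite{CCHW}. We do not know of an earlier proof, in 3D and without symmetry assumptions on the equilibria, that a smooth field crossing a slab has no regular accessible equilibrium.

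\section{Main results}

For a configuration $\eta$ and $q=2$ or $\infty$ we set
\begin{equation}\label{Nq}
\N_q:=\norm{\nabla\eta}_{L^\infty(\Omega)}+\norm{\nabla\B}_{L^q(\Omega_+)}+\norm{\nabla\B}_{L^q(\Omega_-)} .
\end{equation}
This allows the field to jump across the interface, as it does during the motion when $\mu_+\ne\mu_-$. The quantity $\N_2$ is controlled by the $H^3(\Omega_\pm)$ norms of $\eta$, and so by the norms used in \cite{W}. Our first result concerns the steady states.

\begin{thm}\label{static}
Assume \eqref{B0} and let $\eta$ be an accessible equilibrium.
\begin{enumerate}
\item If $\N_2<\infty$, then $\eta$ maps each contour into a horizontal plane.
\item If $\N_\infty<\infty$, then moreover $\B_3=0$ at each fold point.
\end{enumerate}
In particular, linked data have no accessible equilibrium with $\N_2<\infty$.
\end{thm}

The consequences for the evolution are as follows. A norm is taken to be $+\infty$ if the function is not in the corresponding space.

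\begin{thm}\label{dynamic}
Assume \eqref{B0} and consider any global solution of \eqref{mhd}.
\begin{enumerate}
\item If the data are linked, then
\begin{equation}\label{grow}
\lim_{t\to\infty}\sup_{[t,t+1]}\N_2=\infty,\qquad \lim_{t\to\infty}\sup_{[t,t+1]}\norm{\nabla B}_{L^\infty(\Omega)}=\infty ,
\end{equation}
and there is $c>0$ such that
\begin{equation}\label{rate}
\sup_{0\le t\le T}\norm{\nabla\eta(t)}_{W^{1,\infty}(\Omega)}\ge c\,T^{1/162}\quad\text{for all }T\ge1 .
\end{equation}
\item For general data, if $\sup_{t\ge0}\N_\infty<\infty$, then both one-sided values of $\B_3(t)$ at each fold point tend to zero as $t\to\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
There is no restriction on the field strength, the density contrast, the viscosities or the initial velocity. For linked data a classical solution therefore either has a finite lifespan or obeys \eqref{grow}; we do not decide which. The statements involving norms over all of $\Omega$ are of interest when $\mu_+=\mu_-$, since then the stress balance forces no jump of $\nabla\eta$. We have not tried to optimize the exponent in \eqref{rate}.
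\end{remark}

\begin{remark}
Linked data are obtained from any data by modifying $\Sigma$ in an arbitrarily small ball, while keeping $B_0$ (Lemma \ref{example}). One may add a single unknotted ring-shaped drop, or attach a single handle to the flat interface of \cite{W}. Hence no field strength guarantees smooth relaxation for interfaces of general shape.

For an interface with a fold but without linked contours we obtain only the alternative in Theorem \ref{dynamic} (2): the regularity is lost, or the field turns horizontal. This already shows that no solution with a fold remains regular and uniformly close to a vertical field.
\end{remark}

In Theorems \ref{static} and \ref{dynamic} the obstruction uses the jump of the density. Our last result shows that nonequilibrium also occurs when all data are smooth, and that it can produce a true current sheet. We consider the vertical layer $\Oc=(0,\pi)\times\R\times\T$ and a Boussinesq fluid whose density is $y_3+\theta$ up to normalization, with $\theta$ periodic in $y_3$:
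\begin{equation}\label{bous}
\begin{cases}
\p_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=B\cdot\nabla B-\theta e_3&\text{in }\Oc\\
\p_tB+u\cdot\nabla B=B\cdot\nabla u,\quad \p_t\theta+u\cdot\nabla\theta=-u_3&\text{in }\Oc\\
\diverge u=\diverge B=0\text{ in }\Oc,\qquad u=0\text{ on }\p\Oc\\
(u,B,\theta)|_{t=0}=(u_0,\,b(y_2)e_1,\,\theta_0).
\end{cases}
\end{equation}
Here $\nu>0$. A configuration is now a volume-preserving bi-Lipschitz homeomorphism $\eta=Id+\zeta$ of $\bar\Oc$, where $\zeta:\bar\Oc\to\R^3$ vanishes on $\p\Oc$ and $\p_1\zeta\in L^2(\Oc)$. It determines
\begin{equation}\label{frozenb}
B\circ\eta=b\,\p_1\eta,\qquad\theta\circ\eta=\theta_0-\zeta_3 ,
\end{equation}
and it is an accessible equilibrium if $\diverge(B\otimes B)=\nabla P+\theta e_3$ for a distribution $P$ on $\Oc$. Global solutions are defined as before, with the energy inequality
\begin{equation}\label{energyb}
\frac12\norm{u}_{L^2}^2+\mathcal{W}(\zeta)+\nu\int_0^t\norm{\nabla u}_{L^2}^2\le\frac12\norm{u_0}_{L^2}^2,\quad
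\mathcal{W}(\zeta):=\int_\Oc\Big(\frac{b^2}2\abs{\p_1\zeta}^2-\frac{\zeta_3^2}2+\theta_0\zeta_3\Big).
\end{equation}
For constant $b>0$ and $\theta_0=0$, the energy $\mathcal{W}$ is nonnegative exactly when $b\ge1$. So $1$ plays the role of $\mathcal{M}_c$.

Fix $\kappa\in C^\infty(\R)$ which vanishes to infinite order at $0$, is positive elsewhere, equals $1$ outside $(-1,1)$, and satisfies $r\kappa'(r)\ge0$. Fix $h\in C_c^\infty(\R)$ with $h=1$ near $0$. For $\sigma>0$ and $0<\epsilon\le1$ put
\begin{equation}\label{data}
\xi(r)=\sigma h(r)\mathbf{1}_{\{r>0\}},\qquad b=\sqrt{1+\epsilon\kappa(y_2)},\qquad\theta_0=-\epsilon\,\kappa(y_2)\xi(y_2)\sin y_1 .
\end{equation}
These data are smooth, and $(b-1,\theta_0)\to0$ in every $C^k$ as $\epsilon\to0$.

\begin{thm}\label{smooth}
There is $\sigma>0$ such that the following hold for every $0<\epsilon\le1$.
\begin{enumerate}
\item There is no accessible equilibrium with $B\in W^{1,\infty}(\Oc)$.
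\item Every global solution of \eqref{bous}, with any $u_0$, satisfies $\sup_{[t,t+1]}\norm{B}_{W^{1,\infty}}\to\infty$ as $t\to\infty$.
\item For $u_0=0$ there is a smooth global solution such that, for every $r>0$,
\begin{equation}\label{Bstar}
B(t)-B_*\to0\ \text{ in }L^2(\Oc\cap\{\abs{y_2}>r\}),\qquad B_*:=b\,(e_1+\xi(y_2)\cos y_1\,e_3).
\end{equation}
The field $B_*$ is a weak equilibrium with the tangential jump $\sigma\cos y_1\,e_3$ across $\{y_2=0\}$.
\end{enumerate}
\end{thm}

\begin{remark}
In Theorem \ref{smooth} the initial field lines are straight, the footpoint map is the identity, and the strength of the sheet does not depend on $\epsilon$. The data are not generic, since the field is exactly critical on one plane. Gravity is essential in all three theorems, and we do not settle Parker's original problem for a homogeneous fluid.
\end{remark}

We now describe the proofs. In Section \ref{sec static} we use coordinates $(d,\tau,s)$ near a fold in which $B_0=\p_s$ and $\Sigma=\{s^2=d\}$. Put $z=\eta_3$ and $\omega=\p_d\B\cdot\p_\tau\eta-\p_\tau\B\cdot\p_d\eta$, which is the $s$-component of the current. The curl of \eqref{mhs} gives a static form of the Bjerknes circulation theorem,
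\[
\p_s\omega=g\,(\p_d\rho_0\,\p_\tau z-\p_\tau\rho_0\,\p_dz).
\]
A field line with $d>0$ crosses one fluid along a chord of parameter length $2\sqrt d$. Across the chord $\omega$ therefore changes by a multiple of $d^{-1/2}\p_\tau z$, to leading order. Since $d^{-1/2}$ is not square integrable, $z$ must be constant along the contour. This argument is local, so it applies to equilibria of any size, and it turns the existence problem into a question about linking numbers. In Section \ref{sec dynamic} we pass to the evolution by compactness and by a quantitative form of the same computation.

Theorem \ref{smooth} is proved in Section \ref{sec smooth}. No local obstruction is available there. Instead we construct a discontinuous equilibrium and show that any Lipschitz equilibrium would coincide with it. The tool is an identity of Pohozaev type, in the spirit of Knops and Stuart \cite{KS} and Aly \cite{A}. The new point is to use a dilation of the particle labels that fixes the current sheet, together with its image under the singular flow map. The idea that thin flux tubes slide past each other at marginal stability is taken from the theory of ballooning modes; see \cite{CCHW}. Appendix \ref{app} collects the auxiliary results.

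\medskip
\noindent{\bf Notation.} We write $x$ for Lagrangian and $y$ for Eulerian coordinates, and $\jump{f}$ for the jump of $f$ across an interface. The relation $A\ls A'$ means $A\le CA'$, where $C$ may depend on the parameters, the initial data and the fixed charts and cutoff functions. For $v\in\R^3$ we put $v_h=(v_1,v_2)$.

\section{Steady states of the two-fluid problem}\label{sec static}

\subsection{Coordinates near a fold}
\begin{lem}\label{chart}
Near each fold point there is a smooth chart $(d,\tau,s)$, centered at this point and defined on a neighborhood of the closure of
$U=\{\abs{d}<r^2,\ \abs{\tau}<r,\ \abs{s}<2r\}$,
in which $B_0=\p_s$ and $\Sigma=\{s^2=d\}$. The contour is $\{d=s=0\}$, the volume element is $j(d,\tau)\,dd\,d\tau\,ds$ with $j>0$, and
\begin{equation}\label{rho}
\rho_0=\rho_{\rm out}+\gamma\mathbf{1}_{\{s^2<d\}},\qquad\gamma=\pm(\rho_+-\rho_-)\ne0,
\end{equation}
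with a constant $\rho_{\rm out}$.
\end{lem}
\begin{proof}
Choose flow box coordinates $(a,s)$, $a\in\R^2$, with $B_0=\p_s$. By \eqref{fold} and Lemma \ref{tools} (1), $F$ is a nonvanishing multiple of $(s-s_0(a))^2-D(a)$. Since $dF\ne0$, we have $\nabla D(0)\ne0$. Replace $s$ by $s-s_0(a)$ and complete $d=D(a)$ to a coordinate system in $a$. This preserves $B_0=\p_s$. The volume density does not depend on $s$ because $\diverge B_0=0$.
\end{proof}

In this chart $\B=\p_s\eta$. We write $z=\eta_3$, and $z_0(\tau)=z(0,\tau,0)$ for the height of the image of the contour.

\subsection{Continuity across the interface}
\begin{lem}\label{nojump}
If $\eta$ is an accessible equilibrium with $\N_2<\infty$, then $\B$ and $P\circ\eta$ belong to $H^1_{loc}(U)$. If $\N_\infty<\infty$, they are locally Lipschitz in $U$.
\end{lem}
\begin{proof}
Since $B$ is bounded, $P\in L^2_{loc}$ by Lemma \ref{tools} (2). On each side of $S=\eta(\Sigma\cap U)$ we have $B\in H^1\cap L^\infty$, and hence $\nabla P=B\cdot\nabla B-g\rho e_3\in L^2$ there. Thus Lemma \ref{tools} (3) applies to $B$, $B\otimes B$ and $P$. The singular parts of $\diverge B=0$ and \eqref{mhs} are
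\[
\jump{B}\cdot n=0,\qquad (B\cdot n)\jump{B}=\jump{P}\,n\qquad\mathcal{H}^2\text{-a.e. on }S.
\]
Taking the product of the second relation with $n$ gives $\jump{P}=0$, and so $(B\cdot n)\jump{B}=0$.

Let $D=U\cap\{s^2<d\}$. For $\varphi\in C_c^\infty(\eta(U))$ a change of variables gives
\[
\int_{\eta(D)}B\cdot\nabla\varphi\,dy=\int_DB_0\cdot\nabla(\varphi\circ\eta)\,dx .
\]
Hence the measure $\abs{B\cdot n}\,d\mathcal{H}^2$ on $S$ is the image under $\eta$ of the measure $\abs{B_0\cdot n_\Sigma}\,d\mathcal{H}^2$ on $\Sigma\cap U$. The latter has a positive density off the contour, and $\eta$ preserves $\mathcal{H}^2$-null sets. Therefore $B\cdot n\neq0$ and $\jump{B}=0$ almost everywhere on $S$. This proves the first assertion. If $\N_\infty<\infty$, then $\nabla B$ and $\nabla P$ are bounded, which gives the second.
\end{proof}

\subsection{Test fields concentrated near the grazing lines}
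Fix $\chi\in C_c^\infty(-2r,2r)$ with $\chi=1$ on $[-r,r]$, and $f\in C_c^\infty(1,2)$ with $\int f(\lambda)\lambda^{-1/2}d\lambda=1$. For $\psi\in C_c^\infty(-r,r)$ and $0<\delta<r^2/2$, put $\phi(d,\tau)=f(d/\delta)\psi(\tau)$. Given a configuration $\eta$, define a bounded field $V$, compactly supported in $\eta(U)$, by
\begin{equation}\label{V}
V\circ\eta=j^{-1}\chi(s)\,(\p_d\phi\,\p_\tau\eta-\p_\tau\phi\,\p_d\eta).
\end{equation}
For every $\varphi\in H^1_{loc}(\eta(U))$ we have
\begin{equation}\label{divfree}
\int V\cdot\nabla\varphi\,dy=\int_U\chi\,(\p_d\phi\,\p_\tau-\p_\tau\phi\,\p_d)(\varphi\circ\eta)=0 .
\end{equation}
Here and below, integrals in the chart are taken with respect to $dd\,d\tau\,ds$. In particular $V$ is divergence free. The next lemma does not assume that $\eta$ is an equilibrium.

\begin{lem}\label{key}
Let $\eta$ be a configuration with $\B\in H^1_{loc}(U)$, and put $\omega=\p_d\B\cdot\p_\tau\eta-\p_\tau\B\cdot\p_d\eta$. Then
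\begin{equation}\label{keyid}
\I:=\int(B\cdot\nabla B-g\rho e_3)\cdot V\,dy=\int_U\chi'\phi\,\omega-g\gamma\sqrt\delta\int\psi'z_0\,d\tau+\mathcal{R},
\end{equation}
where $\abs{\mathcal{R}}\ls\delta\norm{\nabla\eta}_{L^\infty}\norm{\psi'}_{L^\infty}$.
\end{lem}
\begin{proof}
We have $(B\cdot\nabla B)\circ\eta=\p_s\B$. If $\eta$ is smooth, an integration by parts in $s$ gives
\begin{align*}
\int_U\chi\,\p_s\B\cdot(\p_d\phi\,\p_\tau\eta-\p_\tau\phi\,\p_d\eta)
=&-\int_U\chi'\,\B\cdot(\p_d\phi\,\p_\tau\eta-\p_\tau\phi\,\p_d\eta)\\
&-\frac12\int_U\chi\,(\p_d\phi\,\p_\tau-\p_\tau\phi\,\p_d)\abs{\B}^2 .
\end{align*}
After an integration by parts in $d$ and $\tau$, the last integral vanishes and the first term on the right becomes $\int\chi'\phi\,\omega$. The resulting identity extends to our $\eta$ by mollification in the chart, because the mollified gradients converge in $L^2_{loc}$ and the mollified $\p_s\eta$ converge in $H^1_{loc}$.

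We turn to the gravity term. The constant $\rho_{\rm out}$ in \eqref{rho} contributes nothing, by \eqref{divfree} with $\varphi=y_3$. Since $\chi=1$ on $\{s^2<d\}$,
\[
\int\rho V_3\,dy=\gamma\int_{\{s^2<d\}}(\p_d\phi\,\p_\tau z-\p_\tau\phi\,\p_dz).
\]
The region $\{s^2<d,\ \delta<d<2\delta\}$ has volume $O(\delta^{3/2})$, so the term with $\p_\tau\phi$ can be put into $\mathcal{R}$. The other integral equals
\[
-\int_{\{s^2<d\}}\delta^{-1}f'(d/\delta)\,\psi'(\tau)\,z .
\]
On the support of the integrand $\abs{z-z_0(\tau)}\ls\sqrt\delta\norm{\nabla\eta}_{L^\infty}$, so replacing $z$ by $z_0$ gives another contribution to $\mathcal{R}$. Finally,
\[
-\int_0^\infty2\sqrt d\,\delta^{-1}f'(d/\delta)\,dd=\sqrt\delta\int f(\lambda)\lambda^{-1/2}d\lambda=\sqrt\delta .
\]
This proves \eqref{keyid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{static}]
Assume $\N_2<\infty$. By Lemma \ref{nojump} we have $\omega\in L^2_{loc}(U)$ and $B\cdot\nabla B-g\rho e_3=\nabla P$ with $P\in H^1_{loc}(\eta(U))$. Thus $\I=0$ by \eqref{divfree}. For fixed $\psi$, the Cauchy--Schwarz inequality gives
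\[
\Big|\int_U\chi'\phi\,\omega\Big|\le C_\psi\sqrt\delta\,\norm{\omega}_{L^2(\operatorname{supp}\chi\phi)}=o(\sqrt\delta)\quad\text{as }\delta\to0 .
\]
Dividing \eqref{keyid} by $\sqrt\delta$, we obtain $\int\psi'z_0\,d\tau=0$ for all $\psi$. So $\eta_3$ is locally constant, and hence constant, on each contour. This is (1).

Assume $\N_\infty<\infty$. Then $\Pi:=P\circ\eta-\frac12\abs{\B}^2+g\rho_{\rm out}z$ is locally Lipschitz in $U$. The product of \eqref{mhs} with $B$ gives $\p_s\Pi=-g\gamma\mathbf{1}_{\{s^2<d\}}\B_3$. Hence the function $H(d)=\Pi(d,0,r)-\Pi(d,0,-r)$, which is Lipschitz near $0$, vanishes for $d\le0$ and satisfies
\[
H(d)=-g\gamma\int_{-\sqrt d}^{\sqrt d}\B_3(d,0,s)\,ds=-2g\gamma\sqrt d\,\B_3(0,0,0)+O(d)\quad\text{for }d>0 .
\]
These formulas hold first on almost every line and then on every line, by continuity. They force $\B_3(0,0,0)=0$, which is (2).

Finally, $\eta$ lifts to a homeomorphism of $\R^2\times(-m,\ell)$, which preserves linking numbers up to sign. By Lemma \ref{link}, two linked curves cannot both lie in horizontal planes. So (1) excludes equilibria with $\N_2<\infty$ for linked data.
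\end{proof}

\section{Loss of regularity in the two-fluid problem}\label{sec dynamic}

\subsection{Limit states}
\begin{lem}\label{limit}
Let $q=2$ or $\infty$. Suppose that a global solution satisfies $\N_q\le K$ on the intervals $[t_n,t_n+1]$, where $t_n\to\infty$. Then a subsequence of $\eta(t_n)$ converges uniformly to an accessible equilibrium $\eta_\infty$ with $\N_q<\infty$. If $q=\infty$, then $\B(t_n)$ converges uniformly on each of $\Omega_\pm$.
\end{lem}
\begin{proof}
Since $\det\nabla\eta=1$, the inverse maps have gradients bounded by $CK^2$. So a subsequence of $\eta(t_n)$ converges uniformly to a configuration $\eta_\infty$. By \eqref{diss},
\[
\varepsilon_n^2:=\int_{t_n}^{t_n+1}\norm{u}_{H^1}^2dt\to0,\qquad \sup_{t\in[t_n,t_n+1]}\norm{\eta(t)-\eta(t_n)}_{L^2}\le\varepsilon_n .
\]
By equicontinuity, $\eta(t)\to\eta_\infty$ uniformly for $t\in[t_n,t_n+1]$. The fields $\B(t)$ are bounded in $W^{1,q}(\Omega_\pm)$. They therefore converge to $B_0\cdot\nabla\eta_\infty$ in $L^2$, uniformly in such $t$, and in $L^\infty$ if $q=\infty$. The limit has $\N_q<\infty$.

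Fix $\beta\in C_c^\infty(0,1)$ with $\int\beta=1$, and let $V\in C_c^\infty(\Omega)$ be divergence free. Put
\[
\I(t;V):=-\int_\Omega\big(\B\otimes\B:(\nabla V)\circ\eta+g\rho_0\,V_3\circ\eta\big)dx .
\]
We test the momentum equation with $\beta(t-t_n)V(y)$. All remaining terms contain $u$ or $\nabla u$, and so
\begin{equation}\label{avg}
\Big|\int\beta(t-t_n)\,\I(t;V)\,dt\Big|\ls(\varepsilon_n+\varepsilon_n^2)\norm{V}_{W^{1,\infty}} .
\end{equation}
In the limit, $\diverge(B\otimes B)-g\rho e_3$ annihilates all such $V$. By Lemma \ref{tools} (2), $\eta_\infty$ is an equilibrium.
\end{proof}

Line-tying allows us to control the flow map by the field.

\begin{lem}\label{tie}
For a global solution, $\norm{\nabla B(t)}_{L^\infty(\Omega)}\le K$ implies $\N_\infty(t)\le C_K$, with $C_K$ independent of $t$.
\end{lem}
\begin{proof}
By \eqref{diss}, $\norm{B(t)}_{L^\infty}\ls1+K$. Let $\Phi(a,s)$ be the integral curve of $B_0$ that starts at the point $a$ of the lower wall. By \eqref{B0}, $\Phi$ is a diffeomorphism from a compact set $\{0\le s\le s_*(a)\}$ onto $\bar\Omega$. By \eqref{frozen}, $s\mapsto\eta(\Phi(a,s))$ is the integral curve of $B(t)$ that starts at the same point $a$. Gronwall's inequality bounds the Lipschitz constant of $\eta\circ\Phi$ in terms of $K$. Hence $\eta$ and $\B=B\circ\eta$ have bounded gradients.
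\end{proof}

\subsection{The growth rate}
\begin{prop}\label{quant}
Consider a global solution with linked data. For $n\in\mathbb{N}$ put
\[
K=1+\sup_{[n,n+1]}\norm{\nabla\eta}_{W^{1,\infty}},\qquad\varepsilon^2=\int_n^{n+1}\norm{u}_{H^1}^2dt .
\]
Then $K^{-81}\ls\varepsilon$.
\end{prop}
\begin{proof}
We may assume $K<\infty$. Cover the two linked contours by the arcs $\abs{\tau}<r/2$ of finitely many charts from Lemma \ref{chart}.

{\bf Step 1: the contours are almost horizontal.}
Let $\norm{\psi}_{C^2}\le1$, and let $V$ be the time-independent field \eqref{V} associated with $\eta(n)$. Since $\abs{\nabla\eta^{-1}}\ls K^2$,
\[
\norm{V}_{W^{1,\infty}}\ls K^3\delta^{-2}.
\]
By mollification, \eqref{avg} holds for this $V$ with $t_n=n$, and $\varepsilon\ls1$. For $t\in[n,n+1]$ an integration by parts gives
\[
\I(t;V)=\int_\Omega(B_0\cdot\nabla\B(t)-g\rho_0e_3)\cdot V\circ\eta(t)\,dx .
\]
Since $\p_t\B=(\nabla u\circ\eta)\B$, we have $\norm{\B(t)-\B(n)}_{L^2}\ls K\varepsilon$. Also $\norm{\eta(t)-\eta(n)}_{L^2}\le\varepsilon$. Therefore
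\begin{align*}
\abs{\I(t;V)-\I(n;V)}&\ls K\int\abs{V\circ\eta(t)-V\circ\eta(n)}+\int\abs{\B(t)-\B(n)}\,\abs{B_0\cdot\nabla(V\circ\eta(n))}\\
&\ls K^2\varepsilon\norm{V}_{W^{1,\infty}} .
\end{align*}
Together with \eqref{avg} this gives $\abs{\I(n;V)}\ls K^5\delta^{-2}\varepsilon$. Now apply Lemma \ref{key} to $\eta(n)$. Since $\abs{\omega}\ls K^2$, we obtain for all small $\delta$
\begin{equation}\label{upper}
\Big|\int\psi z_0'\,d\tau\Big|\ls K^2\delta^{1/2}+K^5\delta^{-5/2}\varepsilon .
\end{equation}

{\bf Step 2: use of the linking.}
The images of the two lifted contours are at distance at least $cK^{-2}$. By Lemma \ref{link}, in one of the charts there is $\abs{\tau_0}<r/2$ with $\abs{z_0'(\tau_0)}\ge c_1K^{-2}$. Since $\abs{z_0''}\ls K$, the derivative $z_0'$ keeps its sign and at least half of this size on $\abs{\tau-\tau_0}\le l:=c_2K^{-3}$. Take $\psi=l^2\psi_0((\tau-\tau_0)/l)$ with a fixed nonzero $\psi_0\in C_c^\infty(-1,1)$ such that $\psi_0\ge0$ and $\norm{\psi_0}_{C^2}\le1$. The left side of \eqref{upper} is then at least $c_3K^{-11}$. Choosing $\delta=c_4K^{-26}$ with $c_4$ small, we absorb the first term on the right and get $K^{-11}\ls K^{70}\varepsilon$.
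\end{proof}

\begin{proof}[Proof of Theorem \ref{dynamic}]
If the first limit in \eqref{grow} failed, Lemma \ref{limit} would give an accessible equilibrium with $\N_2<\infty$, contrary to Theorem \ref{static}. The second limit follows from the first and Lemma \ref{tie}. For \eqref{rate}, we square the estimate of Proposition \ref{quant} and sum over $n\le T-1$. By \eqref{diss},
\[
\lfloor T\rfloor\Big(1+\sup_{[0,T]}\norm{\nabla\eta}_{W^{1,\infty}}\Big)^{-162}\ls1 .
\]
This gives \eqref{rate}, since $\det\nabla\eta=1$ bounds the supremum from below. Assertion (2) follows by applying Lemma \ref{limit} with $q=\infty$ and Theorem \ref{static} (2) along an arbitrary sequence $t_n\to\infty$.
\end{proof}

\section{Nonequilibrium for a smooth stratification}\label{sec smooth}

\subsection{The singular equilibrium}
Let $b$ and $\theta_0$ be given by \eqref{data}, and put $\zeta_*=\xi(x_2)\sin x_1\,e_3$. Then
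\begin{equation}\label{star}
b^2\p_1^2\zeta_*=(\theta_0-\zeta_{*,3})e_3 .
\end{equation}
The map $Id+\zeta_*$ preserves volume but is discontinuous across $\{x_2=0\}$. Through \eqref{frozenb} it defines the field $B_*$ in \eqref{Bstar}. Since $B_*\cdot e_2=0$, the identity \eqref{star} says that $B_*$ is a weak equilibrium with $P=0$.

For fields that vanish on $\p\Oc$ define
\[
\Q(w,v)=\int_\Oc\big(b^2\p_1w\cdot\p_1v-w_3v_3\big)dx .
\]
Poincar\'e's inequality on $(0,\pi)$ holds with constant $1$, so
\begin{equation}\label{coer}
\Q(w,w)\ge\epsilon\int_\Oc\kappa\abs{\p_1w}^2\ge0 .
\end{equation}
Moreover, by \eqref{star},
\begin{equation}\label{min}
\mathcal{W}(\zeta)=\mathcal{W}(\zeta_*)+\tfrac12\Q(\zeta-\zeta_*,\zeta-\zeta_*).
\end{equation}

Let $k(x)=\sigma x_2h'(x_2)\mathbf{1}_{\{x_2>0\}}\sin x_1$. This function is smooth, because $h$ is constant near $0$, and
\begin{equation}\label{k}
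x_2\p_2\zeta_*=k\,e_3\quad\text{for }x_2\ne0 .
\end{equation}
We fix $\sigma>0$, independent of $\epsilon$, so small that
\begin{equation}\label{small}
\abs{\nabla k}\le\tfrac14,\qquad\abs{\nabla\p_1k}\le\tfrac14 .
\end{equation}

\subsection{Rigidity}
In this subsection we suppose that $\eta=Id+\zeta$ is an accessible equilibrium with $B\in W^{1,\infty}(\Oc)$, and we put $w=\zeta-\zeta_*$. Then $\zeta$ is bounded, and $\p_1\zeta$ and $P$ are Lipschitz. Subtracting \eqref{star} from the equilibrium equation, we find
\begin{equation}\label{weq}
b^2\p_1^2w+w_3e_3=(\nabla P)\circ\eta .
\end{equation}
We first estimate the pressure at infinity.

\begin{lem}\label{pressure}
There is a constant $C$, depending on the equilibrium, such that $\norm{P}_{L^2(\abs{y_2}<R)}\le CR$ for $R\ge1$.
\end{lem}
\begin{proof}
We have $\nabla P=\diverge G-\theta e_3$ with $G=B\otimes B-(1+\epsilon)e_1\otimes e_1$. Both $G$ and $\theta$ are in $L^2(\Oc)$, by \eqref{frozenb}. Let $P_i$ be the mean of $P$ on the cell $\Oc_i=\Oc\cap\{i<y_2<i+2\}$, $i\in\mathbb{Z}$. By Lemma \ref{tools} (2), the sequence $\norm{P-P_i}_{L^2(\Oc_i)}$ is square summable. Consecutive cells overlap, so $P_{i+1}-P_i$ is square summable as well. Hence $\abs{P_i}\le C(1+\abs{i})^{1/2}$, and the estimate follows by summation.
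\end{proof}

\begin{prop}\label{poho}
Let $\Lambda=k\circ\eta-k$. Then
\begin{equation}\label{pohoid}
\frac12\Q(w,w)+\frac\epsilon2\int_\Oc x_2\kappa'(x_2)\abs{\p_1w}^2+\int_\Oc b^2\abs{\p_1w_2}^2+\Q(w,\Lambda e_3)=0 .
\end{equation}
\end{prop}
\begin{proof}
Fix $\varphi\in C_c^\infty(-2,2)$ with $\varphi=1$ on $[-1,1]$, and let $Y(r)=r\varphi(r/R)$. We take $R$ so large that $R>2\norm{\zeta}_{L^\infty}+1$ and $Y(r)=r$ on the support of $h$. Define
\[
X(y)=Y(y_2)e_2+k(y)e_3,\qquad v=X\circ\eta-Y(x_2)\p_2\eta .
\]
The field $v$ has bounded support, $v$ and $\p_1v$ are bounded, and $v=0$ on $\p\Oc$. The field $X$ is tangent to $\p\Oc$, and $\diverge X=Y'(y_2)$. We multiply \eqref{weq} by $-v$ and integrate. Using that $\eta$ preserves volume, we get
\begin{align*}
\Q(w,v)&=-\int\nabla P\cdot X\,dy+\int Y(x_2)\,\p_2(P\circ\eta)\,dx\\
&=\int(P\circ\eta)\big(Y'(\eta_2)-Y'(x_2)\big)dx .
\end{align*}
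The last factor is bounded by $C\abs{\zeta_2}/R$ and is supported in $\{R/2<\abs{x_2}<5R/2\}$. By Lemma \ref{pressure},
\begin{equation}\label{tozero}
\abs{\Q(w,v)}\le\frac CR\norm{P}_{L^2(\abs{y_2}<3R)}\norm{\zeta_2}_{L^2(\abs{x_2}>R/2)}\to0\quad\text{as }R\to\infty .
\end{equation}

We now compute $\Q(w,v)$ in a second way. By \eqref{k}, for $x_2\ne0$,
\[
v=\big(Y(\eta_2)-Y(x_2)\big)e_2+\Lambda e_3-Y(x_2)\p_2w .
\]
Since $\eta_2=x_2+w_2$, the first term contributes $\int b^2Y'(\eta_2)\abs{\p_1w_2}^2$. In the third term we integrate by parts in $x_2$ on each side of $\{x_2=0\}$. The jump of $w$ produces no boundary term because $Y(0)=0$, and so
\[
-\Q(w,Y\p_2w)=\frac12\int_\Oc\Big((Y'b^2+\epsilon Y\kappa')\abs{\p_1w}^2-Y'w_3^2\Big).
\]
As $R\to\infty$, $Y'\to1$ boundedly, while $Y\kappa'=x_2\kappa'$. Dominated convergence and \eqref{tozero} give \eqref{pohoid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth} (1)]
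The function $\Lambda$ vanishes on $\p\Oc$, and $k$ does not depend on $x_3$. As $\eta_h=x_h+w_h$,
\[
\p_1\Lambda=(\nabla_hk)\circ\eta\cdot\p_1w_h+(\p_1k)\circ\eta-\p_1k .
\]
By \eqref{small}, $\abs{\p_1\Lambda}\le\frac14(\abs{\p_1w_h}+\abs{w_h})$. Poincar\'e's inequality on each line, along which $b$ is constant, yields
\[
\Q(\Lambda e_3,\Lambda e_3)\le\int b^2\abs{\p_1\Lambda}^2\le\frac14\int b^2\abs{\p_1w_h}^2 .
\]
Put $A_h=\int b^2\abs{\p_1w_h}^2$ and $A_3=\Q(w_3e_3,w_3e_3)$, so that $\Q(w,w)=A_h+A_3$. Since $\Q$ is nonnegative,
\[
\abs{\Q(w,\Lambda e_3)}=\abs{\Q(w_3e_3,\Lambda e_3)}\le\tfrac14A_3+\Q(\Lambda e_3,\Lambda e_3)\le\tfrac14\Q(w,w).
\]
The second and third terms in \eqref{pohoid} are nonnegative, and we conclude that $\Q(w,w)=0$. By \eqref{coer}, $\zeta=\zeta_*$ almost everywhere. This is impossible, since $\zeta$ is continuous and $\zeta_*$ has a jump.
\end{proof}

\subsection{The evolution}
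\begin{proof}[Proof of Theorem \ref{smooth} (2)]
By \eqref{energyb}, \eqref{coer} and \eqref{min},
\begin{equation}\label{dissb}
\sup_{t\ge0}\norm{\p_1\zeta(t)}_{L^2(\abs{x_2}>1)}^2+\int_0^\infty\norm{u}_{H^1}^2dt<\infty .
\end{equation}
Suppose that $\norm{B}_{W^{1,\infty}}\le K$ on $[t_n,t_n+1]$ with $t_n\to\infty$. We have $\p_1\eta=b^{-1}B\circ\eta$ and $\eta=Id$ on $\{x_1=0\}$. By Gronwall's inequality, $\zeta$ and $\p_1\zeta$ are bounded in $W^{1,\infty}$ on these intervals, and the maps $\eta^{-1}$ are uniformly Lipschitz.

Along a subsequence, $\zeta(t_n)$ and $\p_1\zeta(t_n)$ converge locally uniformly. By \eqref{dissb}, $\norm{\zeta(t)-\zeta(t_n)}_{L^2}\to0$ for $t\in[t_n,t_n+1]$, so the convergence holds on the whole intervals, with the same limit. By \eqref{dissb} and Fatou's lemma, the limit is a configuration, and its field is in $W^{1,\infty}$. Testing the momentum equation with $\beta(t-t_n)V$ as in \eqref{avg}, we see that the limit is an equilibrium. This contradicts (1).
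\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth} (3)]
We look for a solution with $\zeta=\Xi(t,x_2)\sin x_1\,e_3$ and $P=0$. Then $u\cdot\nabla u=0$ and $B=b(e_1+\Xi\cos y_1\,e_3)$, and \eqref{bous} reduces to
\[
\p_t^2\Xi+\nu(1-\p_2^2)\p_t\Xi+\epsilon\kappa\,\Xi=\epsilon\kappa\xi,\qquad\Xi(0)=\p_t\Xi(0)=0 .
\]
As a system for $(\Xi,\p_t\Xi)$ this is a bounded linear perturbation of the heat equation in every $H^i(\R)\times H^i(\R)$. Since $\kappa\xi\in C_c^\infty(\R)$, it has a global smooth solution, which satisfies \eqref{class} and \eqref{energyb}.

The difference $W=\Xi-\xi$ solves the homogeneous equation with data $(-\xi,0)$. For solutions of that equation,
\begin{equation}\label{e}
e(W):=\norm{\p_tW}_{L^2}^2+\epsilon\int_\R\kappa W^2\quad\text{satisfies}\quad\frac{d}{dt}e(W)=-2\nu\norm{\p_tW}_{H^1}^2 .
\end{equation}
Let $\tilde W$ be the solution with data $(-\tilde\xi,0)$, where $\tilde\xi\in C_c^\infty(\R)$. Multiplying its equation by $\tilde W$ gives
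\[
\frac{d}{dt}\Big(\int_\R\tilde W\p_t\tilde W+\frac\nu2\|\tilde W\|_{H^1}^2\Big)+\epsilon\int_\R\kappa\tilde W^2=\|\p_t\tilde W\|_{L^2}^2 .
\]
By \eqref{e}, the expression in parentheses is bounded below and the right side is integrable in time. So $e(\tilde W)$ is integrable and nonincreasing, and hence tends to zero. Applying \eqref{e} to $W-\tilde W$, we get
\[
\limsup_{t\to\infty}e(W)\le\epsilon\int_\R\kappa\,(\xi-\tilde\xi)^2 .
\]
The right side can be made arbitrarily small. Thus $\int\kappa(\Xi-\xi)^2\to0$, which gives \eqref{Bstar}.
\end{proof}

\appendix
\section{Analytic and topological tools}\label{app}

\subsection{Analytic tools}
We use the following standard results.

\begin{lem}\label{tools}
\begin{enumerate}
\item Let $F(a,s)$ be smooth near the origin, with $F=\p_sF=0\ne\p_s^2F$ there. Then locally $F=c(a,s)(s^2+\alpha_1(a)s+\alpha_0(a))$, with smooth $c,\alpha_0,\alpha_1$ and $c\ne0$.
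\item A vector distribution that annihilates all smooth, compactly supported, divergence-free fields is a gradient. On a bounded Lipschitz domain, $\nabla P\in H^{-1}$ implies $P\in L^2$ and $\|P-\bar P\|_{L^2}\le C\norm{\nabla P}_{H^{-1}}$, where $\bar P$ is the mean of $P$.
\item Let a smooth surface $S_0$ divide an open set into two parts, let $f$ be in $H^1$ of each part, and let $\eta$ be bi-Lipschitz. Then $f\circ\eta^{-1}\in BV_{loc}$. The singular part of its gradient is $\jump{f\circ\eta^{-1}}\,n\,d\mathcal{H}^2$ on the rectifiable surface $\eta(S_0)$, where $n$ is the approximate unit normal.
\end{enumerate}
\end{lem}
\begin{proof}
Assertion (1) is the Malgrange preparation theorem \cite[Chapter IV]{GG}. For (2), which consists of de Rham's theorem and Ne\v{c}as' inequality, see \cite[Chapter I]{T}. For (3), extend $f$ locally from each side as an $H^1$ function and compose with $\eta^{-1}$. The image of each side has locally finite perimeter by \cite[Theorem 3.16]{AFP}, and the formula follows from \cite[Theorem 3.84]{AFP}.
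\end{proof}

\subsection{Linked curves}
\begin{lem}\label{link}
If two closed curves in $\R^3$ at distance $D>0$ have nonzero linking number, then the oscillation of $y_3$ on one of them is at least $D/2$.
\end{lem}
\begin{proof}
Otherwise each curve can be moved vertically into a horizontal plane, with every point moving by less than $D/2$. The curves stay disjoint during this homotopy. If they end in the same plane, we translate one of them upward. They are then separated by a plane, so their linking number is zero.
\end{proof}

\begin{lem}\label{example}
Any data $(\Sigma,B_0)$ can be made linked by changing $\Sigma$ in an arbitrarily small ball. The change can be the addition of an unknotted ring-shaped drop or, if the ball is centered on $\Sigma$, of one handle.
\end{lem}
\begin{proof}
First let $B_0=\bar B$ be constant. Take a smooth embedded closed curve $c$ whose projection along $\bar B$ is an immersed figure eight with one transversal crossing. Then $c$ is unknotted. The boundary of its tubular neighborhood of small radius $\varrho$ is tangent to $\bar B$ exactly along the two curves
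\[
c\pm\varrho\,\frac{c'\times\bar B}{\abs{c'\times\bar B}} .
\]
There the normal curvature in the direction of $\bar B$ has size $\varrho^{-1}\sin^2\angle(c',\bar B)+O(1)\ne0$, so both curves are contours. Their linking number is the sum of the crossing signs of the projection of $c$, namely $\pm1$.

For general $B_0$, place a small rescaled copy of this ring inside one fluid and fill it with the other. After rescaling, $B_0$ is close to a constant field in $C^1$, so the linked contours persist. To obtain a handle, join the ring to $\Sigma$ by a thin neck attached away from the two contours.
\end{proof}

\end{document}
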